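# The finite Ingham–Karamata theorem with arbitrary exceptional sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korevaar proved a finite form of the Ingham–Karamata theorem for Laplace transforms with pseudofunction behavior on a segment of the imaginary axis. Debruyne and Vindas found the best constant. They also allowed a closed null set of exceptional points at which the partial Fourier integrals are bounded. We show that no restriction on the size of the exceptional set is needed, for scalar functions and for functions with values in a space with the Radon–Nikodym property. We deduce this from an inequality with a sharp error term that assumes no pseudofunction behavior. For real functions we also obtain the best constant in terms of separate upper and lower bounds.

## 1. Introduction

Let $X$ be a complex Banach space; the main case is $X=\mathbb C$. Let $a\in L^1_{\rm loc}([0,\infty);X)$ have a Laplace transform $f(z)=\mathcal La(z)=\int_0^\infty a(t)e^{-zt}dt$ that converges absolutely for $\operatorname{Re}z>0$. Fix $b\in X$ and $B>0$, and put
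$$s(T)=\int_0^Ta(t)\,dt-b,\qquad q(z)=\mathcal Ls(z)=\frac{f(z)-b}{z}.$$
Functions on $[0,\infty)$ are extended by zero to $\mathbb R$, and $\hat g(y)=\int g(t)e^{-iyt}dt$. Using essential upper limits, we write
$$M=\limsup_{t\to\infty}\|a(t)\|,\qquad M_\pm=\limsup_{t\to\infty}\max(\pm a(t),0)\quad\text{for real }a.$$

An analytic function on $\operatorname{Re}z>0$ has *pseudofunction behavior at $iy_0$* if, on a neighborhood of $y_0$, its values at $x+iy$ converge distributionally as $x\downarrow0$ to $\hat u_0$ for some $u_0\in C_0(\mathbb R;X)$. The space $X$ has the *Radon–Nikodym property* (RNP) if every Lipschitz function $\mathbb R\to X$ is differentiable almost everywhere. All reflexive spaces have it [ABHN, §1.2].

### Previous results

**The constant.** Let $a$ be scalar, and let $q$ have pseudofunction behavior at every point of $(-iB,iB)$. Improving on Ingham [In], Korevaar [Ko, Theorem 1.3] proved that $\limsup|s|\le 2\sup|a|/B$. (He uses a slightly different quotient; see §2.) Debruyne and Vindas [DV1, Theorems 1.2 and 1.3] proved
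$$\limsup_{T\to\infty}|s(T)|\le\frac{\pi M}{2B},\qquad\text{and for real }a,\qquad\limsup_{T\to\infty}|s(T)|\le\frac{\pi M_-}{B}.\tag{1}$$
They showed that neither $\pi/2$ nor $\pi$ can be lowered. Explicit bounds of the first kind for Dirichlet series are given in [CH].

**Exceptional sets.** Allan, O'Farrell and Ransford [AOR], Arendt and Batty [AB] and Batty [Ba] proved convergence theorems that allow a closed set of boundary singularities. The set must have Lebesgue measure zero, and the partial sums or integrals must be uniformly bounded on it. Debruyne and Vindas [DV2, Theorem 1.3 and Corollary 4.3] removed the uniformity and replaced analyticity by pseudofunction behavior. Their removability theorem was recently proved for Banach spaces by Callewaert, Neyt and Vindas [CNV, Theorem 2.4]. It reads as follows.

> Let $s$ be bounded and $U\subset\mathbb R$ open. Suppose that $\mathcal Ls$ has pseudofunction behavior on $i(U\setminus N)$, **where $N$ has measure zero**, and that $\sup_T\|\int_0^Ts(t)e^{-iyt}dt\|<\infty$ for each $y\in N$. Then $\mathcal Ls$ has pseudofunction behavior on $iU$.

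To my knowledge this is the strongest previous result of its kind. For countable singular sets an ergodic condition suffices [BNR]. There is also a stability criterion for semigroups with no measure condition [BCT], but it requires information on a dense set of orbits rather than on one function.

### New results

Our first theorem puts no condition on the size of the exceptional set.

**Theorem 1.** *Assume the following.*

- **(H0)** *Either $q$ has pseudofunction behavior at $0$, or $\sup_T\|\int_0^Ts(t)\,dt\|<\infty$.*
- **(H1)** *For each $y$ with $0<|y|<B$, either $f$ has pseudofunction behavior at $iy$, or $\sup_T\|\int_0^Ta(t)e^{-iyt}dt\|<\infty$.*

*(a) If $X$ has the RNP and $M<\infty$, then*
$$\limsup_{T\to\infty}\|s(T)\|\le\frac{\pi M}{2B}.$$

*(b) If $a$ and $b$ are real and at least one of $M_+,M_-$ is finite, then*
$$\limsup_{T\to\infty}|s(T)|\le\frac\pi B\Big(\frac1{M_+}+\frac1{M_-}\Big)^{-1}.$$

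Here $1/0=\infty$ and $1/\infty=0$. For real $a$, the bound in (b) implies both bounds in (1). It is strictly smaller than both whenever $M_+$ and $M_-$ are finite, positive and unequal.

Part (a) is a special case of a more general inequality. Let $s$ be bounded. Let $F_h(t)=(1-\cos ht)/(\pi ht^2)$ be the Fejér kernel, so that $\hat F_h(y)=(1-|y|/h)_+$. Define
$$\rho(y,h)=\limsup_{T\to\infty}\Big\|\int s(T+t)e^{-iyt}F_h(t)\,dt\Big\|,\qquad \omega(y)=\limsup_{h\downarrow0}\frac{\rho(y,h)}h,$$
$$E=\Big\{y\in\mathbb R:\ \sup_T\Big\|\int_0^Ts(t)e^{-iyt}dt\Big\|<\infty\Big\}.$$
The function $\omega$ vanishes wherever $q$ has pseudofunction behavior, and it is finite on $E$ (Lemma 5).

A *gauge* is a continuous nondecreasing function $\gamma$ on $(0,\infty)$ with $\gamma(0+)=0$ and $\gamma(h)\ge h$ for $h\le1$. A set is *$\gamma$-null* if it can be covered by countably many intervals $I_i$ with $\sum\gamma(|I_i|)$ arbitrarily small. Call a set *thin* (for $s$) if it is a countable union of sets $N$ of the following kind: for some gauge $\gamma$, which may depend on $N$,
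$$N\text{ is }\gamma\text{-null},\qquad \rho(y,h)=O_y(\gamma(h))\ \text{ as }h\downarrow0,\text{ for each }y\in N.\tag{2}$$

**Theorem 2.** *Let $s$ be bounded and $M<\infty$. Suppose that the set $\{y\in(-B,B):\omega(y)=\infty\}$ is thin. If $X$ has the RNP, then*
$$\limsup_{T\to\infty}\|s(T)\|\le\frac{\pi M}{2B}+\int_{(-B,B)\setminus E}\omega(y)\,dy.\tag{3}$$
*For arbitrary $X$, the same holds with the integral taken over all of $(-B,B)$.*

The measure condition also disappears from the removability theorem, from the one-sided convergence theorem of [DV2], and from the power series theorem of [AOR].

**Corollary 3.** *Let $X$ have the RNP.*

*(a) The removability theorem quoted above holds for an arbitrary set $N$.*

*(b) Let $\tau\in L^1_{\rm loc}[0,\infty)$ be real and slowly decreasing, with Laplace transform convergent for $\operatorname{Re}z>0$. Suppose that for each real $y$, either $\mathcal L\tau$ has pseudofunction behavior at $iy$, or $\sup_T|\int_0^T\tau(t)e^{-iyt}dt|<\infty$. Then $\tau(T)\to0$.*

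*(c) Let $\Phi(w)=\sum c_nw^n$, with $c_n\in X$, converge for $|w|<1$. If the partial sums are bounded at each singular point of $\Phi$ on the unit circle, then $c_n\to0$.*

*Slowly decreasing* means that for each $\varepsilon>0$ there is $\delta>0$ such that $\tau(T+h)\ge\tau(T)-\varepsilon$ for $0\le h\le\delta$ and all large $T$.

These results are sharp in the following senses.

**Proposition 4.**

1. *The bounds in Theorem 1 are attained for all finite positive $M$ and $M_\pm$.*
2. *The coefficient $1$ of the integral in (3) cannot be lowered.*
3. *Theorem 1 fails if boundedness in (H0) and (H1) is relaxed to a bound $\Psi(T)$, for any prescribed positive function $\Psi\to\infty$.*
4. *Theorem 1(a) fails for $X=c_0$.*
5. *Let $N$ be compact and let $\gamma$ be a gauge. Consider the bounded Lipschitz scalar functions $s$ for which $\mathcal Ls$ has pseudofunction behavior off $iN$ and $\rho(y,h)=O_y(\gamma(h))$ on $N$. All of them tend to $0$ if and only if $N$ is $\gamma$-null.*

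**Method and credit.** We pass to a weak-star limit $g$ of translates of $s$, and study the second primitive of $\hat g$ as in Riemann's theory of trigonometric series [Zy, Ch. IX]. The key point is that its second derivative vanishes almost everywhere on $E$. This is a real-variable counterpart of the reflectionless property of right limits of power series, proved on arcs by Breuer and Simon [BS]. A convex envelope argument of Alexandrov–Bakelman–Pucci type then excludes a singular part.

The constant in Theorem 1(b) is the one in Hörmander's generalization [Hö] of Bohr's inequality for functions with a spectral gap. We derive it from an interpolation kernel of Beurling's type; compare [Va].

## 2. Preliminaries

If $s$ has polynomial growth, the distributional boundary value of $q$ is $\hat s$.

Korevaar assumes that $a$ is bounded, that $f(x)\to b$ as $x\downarrow0$, and that $(f(x+iy)-f(x))/(iy)$ tends to a pseudofunction on $(-B,B)$. This quotient is the Fourier transform of
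$$\mathbf 1_{t>0}\Big(\int_0^ta(u)e^{-xu}du-f(x)\Big),$$
which tends to $s$ in the sense of tempered distributions. So his limit is $\hat s$, and his hypothesis implies the first alternatives in (H0) and (H1).

In the next lemma and in §3, $s$ is any function in $L^\infty([0,\infty);X)$.

**Lemma 5.**

1. *$\rho$ is continuous on $\mathbb R\times(0,\infty)$, so $\omega$ is Borel measurable.*
2. *If $\mathcal Ls$ has pseudofunction behavior at $iy$, then $\omega(y)=0$.*
3. *If $0<\alpha\le1$ and $\|\int_T^{T+H}s(t)e^{-iyt}dt\|\le CH^{1-\alpha}$ for all $T,H>0$, then $\rho(y,h)=O(h^\alpha)$. In particular, $\omega$ is finite on $E$.*
4. *A countable set is thin if $\rho(y,h)\to0$ as $h\downarrow0$ at each of its points.*

*Proof.* The integral defining $\rho$ is $s*F_{y,h}(T)$, where $F_{y,h}(t)=e^{iyt}F_h(t)$. The map $(y,h)\mapsto F_{y,h}$ is continuous into $L^1$, which gives part 1.

For part 2, let $\hat s=\hat u_0$ on a neighborhood of $y$, with $u_0\in C_0$. Take a Schwartz function $\phi$ with $\hat\phi$ supported in that neighborhood and equal to $1$ near $y$. Then $s*\phi=u_0*\phi\in C_0$, and $F_{y,h}=\phi*F_{y,h}$ for small $h$. Thus $\rho(y,h)=0$ for small $h$.

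For part 3, integration by parts gives
$$\rho(y,h)\le C\int|t|^{1-\alpha}|F_h'(t)|\,dt=Ch^\alpha\int|t|^{1-\alpha}|F_1'(t)|\,dt.$$
The last integral is finite because $F_1'(t)=O(1/(1+t^2))$.

For part 4, use the gauge $\gamma(h)=h+\sup_{h'\le h}\rho(y,h')$ for the singleton $\{y\}$. ∎

## 3. The main estimate

**Proposition 6.** *Let $U$ be a bounded open interval such that $\{y\in U:\omega(y)=\infty\}$ is thin. Put $v=\omega\mathbf 1_{U\setminus E}$ if $X$ has the RNP, and $v=\omega\mathbf 1_U$ otherwise. Assume $v\in L^1$. Then, for every $\kappa\in L^1(\mathbb R)$ with $\hat\kappa=0$ outside $U$,*
$$\limsup_{T\to\infty}\|s*\kappa(T)\|\le\int v(y)|\hat\kappa(y)|\,dy.\tag{4}$$

For a bounded scalar or $X$-valued function $g$ on $\mathbb R$, define
$$R_g(y)=\int g(t)\,\frac{(1-iyt)\mathbf 1_{[-1,1]}(t)-e^{-iyt}}{t^2}\,dt.$$
The kernel is integrable in $t$, the function $R_g$ is continuous, and $R_g''=\hat g$ as distributions. With $\Delta_h^2R(y)=R(y+h)+R(y-h)-2R(y)$, direct substitution gives
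$$\Delta_h^2R_g(y)=2\pi h\int g(t)e^{-iyt}F_h(t)\,dt.\tag{5}$$

**Lemma 7.** *There is an absolute constant $c$ with the following property. If $\|\int_0^tg(u)e^{-iyu}du\|\le C$ for all real $t$, then $R_g$ is differentiable at $y$, and*
$$\|R_g(y+h)-R_g(y)-hR_g'(y)\|\le cCh^2\qquad(h\in\mathbb R).\tag{6}$$
*On the set of all such $y$, the function $R_g'$ is Lipschitz with constant $2cC$.*

*Proof.* Put $S(t)=\int_0^tg(u)e^{-iyu}du$ and $w(t)=(1-it-e^{-it})/t^2$. The function $w$ is smooth, tends to $0$ at $\pm\infty$, and satisfies $w'(t)=O(1/(1+t^2))$. Since $S$ is bounded, integration by parts shows that
$$A=\lim_{L\to\infty}\int_{-L}^Lg(t)\,\frac{i\big(e^{-iyt}-\mathbf 1_{[-1,1]}(t)\big)}t\,dt$$
exists. For $h\neq0$,
$$R_g(y+h)-R_g(y)-hA=h^2\lim_{L\to\infty}\int_{-L}^Lw(ht)\,dS(t)=-h^3\int S(t)w'(ht)\,dt.$$
This proves (6) with $c=\|w'\|_1$. For the last assertion, add the expansion at $y$ with increment $y'-y$ to the expansion at $y'$ with increment $y-y'$. ∎

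### Proof of Proposition 6

**Step 1: a limit of translates.** Both sides of (4) are continuous in $\kappa\in L^1$, so we may assume $\hat\kappa\in C_c^\infty(U)$. Indeed, contracting $\hat\kappa$ slightly towards the center of $U$ and then mollifying it changes $\kappa$ by arbitrarily little in $L^1$.

Let $L$ be the left side of (4). Choose $T_n\to\infty$ and $x_n^*\in X^*$ with $\|x_n^*\|\le1$ and $x_n^*(s*\kappa(T_n))\to L$. After passing to a subsequence, the scalar functions
$$g_n(t)=x_n^*s(T_n+t)$$
converge weak-star in $L^\infty(\mathbb R)$ to some $g$. Then $R_{g_n}\to R_g$ pointwise, and
$$L=g*\kappa(0)=\frac1{2\pi}\langle R_g'',\hat\kappa\rangle.\tag{7}$$
By (5) and the definition of $\rho$,
$$|\Delta_h^2R_g(y)|\le2\pi h\,\rho(y,h).\tag{8}$$

**Step 2: vanishing on $E$.** This step is used only when $X$ has the RNP. The set $E$ is the union of the compact sets
$$E_j=\Big\{y\in[-j,j]:\ \Big\|\int_{t_1}^{t_2}s(t)e^{-iyt}dt\Big\|\le j\ \text{ for all real }t_1,t_2\Big\},\qquad j\ge1.$$
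Fix $j$ with $E_j\ne\emptyset$. At each point of $E_j$, Lemma 7 applies with $C=j$ to $s$, to every $g_n$, and to the weak-star limit $g$.

Extend $R_s'$, $R_{g_n}'$ and $R_g'$ from $E_j$ to continuous functions $G_s$, $G_n$ and $G$ on $\mathbb R$, affine on the bounded complementary intervals and constant on the unbounded ones. All these functions are $2cj$-Lipschitz. We claim that
$$G'=0\quad\text{almost everywhere on }E_j.\tag{9}$$

By (6) and the pointwise convergence of $R_{g_n}$, we have $G_n\to G$ pointwise on $E_j$, and hence on $\mathbb R$. The derivatives $G_n'$ are uniformly bounded and their integrals over intervals converge to those of $G'$. Therefore $G_n'\to G'$ weak-star in $L^\infty$.

Fix $n$, and write $e(y)=e^{iT_ny}$ and $V=x_n^*R_s$. Since $\hat g_n=e\cdot x_n^*\hat s$, we have $R_{g_n}''=eV''$ as distributions. Consequently
$$R_{g_n}(y)=e(y)V(y)-2\int_0^ye'V+\int_0^y\!\Big(\int_0^ue''V\Big)du+\ell_n(y)$$
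with $\ell_n$ affine, because both sides are continuous and have the same distributional second derivative. At each $y\in E_j$ the function $V$ is differentiable, with $V'(y)=x_n^*G_s(y)$. Thus
$$G_n(y)=e(y)\,x_n^*G_s(y)-e'(y)V(y)+\int_0^ye''V+\ell_n'\qquad(y\in E_j).$$

By the RNP, almost every $y\in E_j$ is a non-isolated point of $E_j$ at which both $G_s$ and $G_n$ are differentiable. At such a point we differentiate the last identity along $E_j$. The terms containing $e'$ and $e''$ cancel, leaving
$$G_n'(y)=e^{iT_ny}\,x_n^*G_s'(y).$$
The function $G_s'$ is bounded and strongly measurable. For measurable $D\subset E_j$, the Riemann–Lebesgue lemma for Bochner integrals now gives
$$\Big|\int_DG'\Big|=\lim_n\Big|\int_DG_n'\Big|\le\lim_n\Big\|\int_De^{iT_ny}G_s'(y)\,dy\Big\|=0.$$
This proves (9).

**Step 3: the convex envelope has no singular part.** Fix a complex number $\zeta$ with $|\zeta|=1$ and an interval $J=[y_0-\delta,y_0+\delta]\subset U$. Put $r=\operatorname{Re}(\zeta R_g)$, and let $\Gamma$ be the greatest convex minorant of $r$ on $J$. It is continuous, equals $r$ at the endpoints of $J$, and is affine on each component of $\{\Gamma<r\}$.

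Thus $\mu=\Gamma''$ is a positive Radon measure on the interior $J^\circ$, carried by the contact set $Z=\{y\in J^\circ:\Gamma(y)=r(y)\}$. Whenever $[y-h,y+h]\subset J$,
$$\Delta_h^2\Gamma(y)=\int(h-|u-y|)_+\,d\mu(u).\tag{10}$$
If in addition $y\in Z$, then (8) gives
$$\frac h2\,\mu\big([y-\tfrac h2,y+\tfrac h2]\big)\le\Delta_h^2\Gamma(y)\le\Delta_h^2r(y)\le2\pi h\,\rho(y,h).\tag{11}$$

We show that thin sets are $\mu$-null. Let $N$ satisfy (2). Then $N\cap Z$ is the union, over integers $l\ge1$, of the sets
$$N_l=\{y\in N\cap Z:\ [y-1/l,y+1/l]\subset J,\ \ \rho(y,h)\le l\gamma(h)\text{ for }0<h\le1/l\}.$$
Cover $N_l$ by intervals $I_i$ with $\sum\gamma(|I_i|)<\varepsilon<\gamma(1/l)$. Then $|I_i|<1/l$ for every $i$. If one half of $I_i$ contains a point $y\in N_l$, that half lies in $[y-|I_i|/2,\,y+|I_i|/2]$, so by (11) its measure is at most $4\pi l\gamma(|I_i|)$. Hence $N_l$ has outer $\mu$-measure at most $8\pi l\varepsilon$. Since $\varepsilon$ is arbitrary, $N$ is $\mu$-null.

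Every Lebesgue-null subset of $U$ is thin. Its part in $\{\omega=\infty\}$ is thin by hypothesis, and the rest satisfies (2) with $\gamma(h)=h$. Therefore $\mu$ is absolutely continuous, and $\Gamma$ is $C^1$ on $J^\circ$ with locally absolutely continuous derivative.

**Step 4: the density of $\mu$.** We have $\Gamma''=0$ off $Z$. By (11),
$$\Gamma''(y)=\lim_{h\downarrow0}h^{-2}\Delta_h^2\Gamma(y)\le2\pi\omega(y)\quad\text{for almost every }y\in Z.$$

Suppose $X$ has the RNP. At $y\in Z\cap E_j$, the function $r-\Gamma$ is differentiable and has a minimum. So $\Gamma'=\operatorname{Re}(\zeta G)$ on $Z\cap E_j$. Two functions that are differentiable almost everywhere and agree on a set have the same derivative almost everywhere on that set. By (9), $\Gamma''=0$ almost everywhere on $Z\cap E_j$, for every $j$.

In either case, $\Gamma''\le2\pi v$ almost everywhere on $J$. Since $\Gamma=r$ at $y_0\pm\delta$ and $\Gamma(y_0)\le r(y_0)$, formula (10) gives
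$$\Delta_\delta^2r(y_0)\le\Delta_\delta^2\Gamma(y_0)\le2\pi\int(\delta-|u-y_0|)_+\,v(u)\,du.$$
As $\zeta$ was arbitrary, the right side also bounds $|\Delta_\delta^2R_g(y_0)|$. The kernels $\delta^{-2}(\delta-|u|)_+$ form an approximate identity, so
$$|\langle R_g'',\hat\kappa\rangle|=\lim_{\delta\downarrow0}\Big|\int\delta^{-2}\Delta_\delta^2R_g(y)\,\hat\kappa(y)\,dy\Big|\le2\pi\int v|\hat\kappa|.$$
Together with (7), this proves (4). ∎

## 4. An extremal kernel

**Lemma 8.** *Let $0<p<1$. There are real functions $k(t)=O(1/(1+t^2))$ and $\kappa\in L^1$ such that $k'=\delta_0-\kappa$, $\hat\kappa=0$ outside $(-B,B)$, and*
$$(1-p)\int k_++p\int k_-=\frac\pi B\,p(1-p),\tag{12}$$
*where $k_\pm=\max(\pm k,0)$. For $p=1/2$ we have $\|k\|_1=\pi/(2B)$ and $|\hat\kappa|\le1$.*

*Proof.* By dilation we may assume $B=2\pi$. Let $\chi$ be the indicator function of $(0,p)+\mathbb Z$, and let $W(t)=\int_0^t(\chi-p)$. The function $W$ is nonnegative and $1$-periodic, with maximum $p(1-p)$ and mean $p(1-p)/2$. Put
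$$Q(t)=\frac{\sin\pi t\,\sin\pi(p-t)}{\pi\sin\pi p},\qquad\psi(t)=Q(t)\Big(\frac1t-\frac1{t-p}\Big),$$
$$K(t)=\sum_{n\ge0}\psi(t-n)-\frac{pQ(t)}t,\qquad k=\mathbf 1_{(0,\infty)}-K,\qquad\kappa=K'.$$
The function $Q$ is $1$-periodic and has the sign of $\chi-p$. The functions $\psi$ and $Q(t)/t$ are entire of type at most $2\pi$ and square integrable. The series converges boundedly, since $\psi(t)=O(1/(1+t^2))$. Hence $K$ is smooth and $\hat K$ is supported in $[-2\pi,2\pi]$.

Since $1/Q(t)=\pi\cot\pi t-\pi\cot\pi(t-p)$, the partial fraction expansion of the cotangent gives $\sum_{n\in\mathbb Z}\psi(t-n)=1$. Also
$$\psi(t-n)=-Q(t)\int_n^{n+p}\frac{du}{(t-u)^2}\qquad(t\notin[n,n+p]).$$
Summing and integrating by parts, we obtain
$$k(t)=Q(t)\int_0^\infty\frac{\chi(u)-p}{(t-u)^2}\,du=Q(t)\int_0^\infty\frac{2W(u)}{(u-t)^3}\,du\qquad(t<0),$$
$$k(t)=-Q(t)\int_{-\infty}^0\frac{\chi(u)-p}{(t-u)^2}\,du=Q(t)\int_{-\infty}^0\frac{2W(u)}{(t-u)^3}\,du\qquad(t>0).$$
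So $k$ has the sign of $\chi-p$, and both $k$ and $k'$ are $O(t^{-2})$ at infinity. Thus $\kappa\in L^1$, and the continuous function $\hat\kappa$ vanishes for $|y|\ge2\pi$.

Let $Y=W-p(1-p)/2$. Its Fourier series converges absolutely and contains only the frequencies $2\pi n$ with $n\ne0$. Hence $\int\kappa Y=0$, and the left side of (12) equals
$$\int k(\chi-p)=\int kY'=-Y(0)+\int\kappa Y=\frac{p(1-p)}2.$$
This proves (12), which for $p=1/2$ gives the value of $\|k\|_1$.

Finally, let $p=1/2$ and $\sigma(t)=\sin(2\pi t)/(2\pi t)$. Then $K(t)=\frac12\sigma(t)+\sum_{j\ge1}\sigma(t-j/2)$, so
$$K(t)-K(t-\tfrac12)=\tfrac12\big(\sigma(t)+\sigma(t-\tfrac12)\big).$$
Differentiate and take Fourier transforms, using $\hat\sigma=\frac12$ on $(-2\pi,2\pi)$. This gives $\hat\kappa(y)=\frac y4\cot\frac y4\in[0,1]$ on that interval. ∎

If $s$ is bounded and $M<\infty$, integration by parts gives, for $T>0$,
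$$s(T)=s*\kappa(T)+a*k(T)-b\,k(T).\tag{13}$$
As $T\to\infty$ the last term tends to $0$. So does the contribution to $a*k(T)$ of the values of $a$ on any fixed bounded interval.

## 5. Proofs of the main results

### Proof of Theorem 2

We may assume that the integral is finite. Use (13) with $p=1/2$. Then
$$\limsup_{T\to\infty}\|a*k(T)\|\le M\|k\|_1=\frac{\pi M}{2B}.$$
Since $|\hat\kappa|\le1$, Proposition 6 with $U=(-B,B)$ gives $\limsup\|s*\kappa(T)\|\le\int v$. ∎

### Proof of Theorem 1

In case (b) we may change signs and assume $M_-<\infty$; fix $m_->M_-$. Write $s_\delta(T)=\delta^{-1}\int_{T-\delta}^Ts$. In case (b) we have, for large $T$,
$$s_\delta(T)-m_-\delta\le s(T)\le s_\delta(T+\delta)+m_-\delta.\tag{14}$$

**Step 1: $s$ is bounded.** Suppose first that $\int_0^Ts$ is bounded. Then $s_1$ is bounded. So $s$ is bounded, by $M<\infty$ in case (a) and by (14) in case (b).

Otherwise $q$ has boundary value $\hat u_0$ on an open interval $I\ni0$, with $u_0\in C_0$. Choose a Schwartz function $\phi\ge0$ with $\phi(0)>0$, $\int\phi=1$ and $\hat\phi\in C_c^\infty(I)$. We claim that
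$$\sup_T\int_T^{T+1}\|a(t)\|\,dt<\infty.\tag{15}$$
This is clear in case (a). In case (b), the relation $f=zq+b$ gives
$$\lim_{x\downarrow0}\int_0^\infty a(t)e^{-xt}\phi(T-t)\,dt=\lim_{x\downarrow0}\frac1{2\pi}\int f(x+iy)\hat\phi(y)e^{iTy}dy=u_0*\phi'(T)+b\phi(T),$$
which is bounded in $T$. The negative part $a_-$ is locally integrable and ultimately bounded, so $a_-*\phi$ is bounded. By monotone convergence, $a_+*\phi$ is bounded as well. Since $\phi\ge0$ and $\phi(0)>0$, (15) follows.

By (15), $\|s(T)-s(t)\|\le C(1+|T-t|)$ for all real $T$ and $t$. Hence $s$ has polynomial growth and $s-s*\phi$ is bounded. As $s*\phi=u_0*\phi$ is bounded, so is $s$.

**Step 2: the low frequencies vanish.** We have $iy\hat s=\hat a-b$. So for $y\ne0$, pseudofunction behavior of $f$ at $iy$ implies the same for $q$. Also
$$\int_0^Ta(t)e^{-iyt}dt=s(T)e^{-iyT}+b+iy\int_0^Ts(t)e^{-iyt}dt,$$
so the second alternative in (H1) implies $y\in E$.

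Thus every $y\in(-B,B)$ either lies in $E$ or is a point of pseudofunction behavior of $q$. By Lemma 5, $\omega$ is finite on $(-B,B)$ and vanishes on $(-B,B)\setminus E$. Part (a) now follows from Theorem 2. Moreover, Proposition 6 gives
$$s*\kappa(T)\to0\quad\text{for all }\kappa\in L^1\text{ with }\hat\kappa=0\text{ outside }(-B,B).\tag{16}$$

**Step 3: proof of (b).** Suppose first that $M_+<\infty$. Fix $m_+>M_+$ and use Lemma 8 with $p=m_-/(m_++m_-)$. By (12), (13) and (16),
$$\limsup_{T\to\infty}s(T)\le m_+\int k_++m_-\int k_-=\frac\pi B\,\frac{m_+m_-}{m_++m_-}.$$
Identity (13) also holds for the pair $-k(-t)$, $\kappa(-t)$, and this gives the same bound for $\limsup(-s(T))$. Now let $m_\pm\downarrow M_\pm$.

Suppose next that $M_+=\infty$. The function $s_\delta$ is bounded and Lipschitz, satisfies (16), and has derivative at least $-m_-$ for large $T$. The argument just given yields $\limsup|s_\delta|\le\pi m_-/B$. Apply (14), and let $\delta\downarrow0$ and $m_-\downarrow M_-$. ∎

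### Proof of Corollary 3

(a) By Lemma 5, Proposition 6 applies with $v=0$ on each bounded open subinterval of $U$. Given $y\in U$, choose a Schwartz function $\phi$ with $\hat\phi$ supported in such an interval and equal to $1$ near $y$. Then $s*\phi\in C_0$, and its Fourier transform equals $\hat s$ near $y$.

If $U=\mathbb R$, the proposition gives $s*\kappa(T)\to0$ whenever $\hat\kappa$ has compact support. By density this holds for every $\kappa\in L^1$. We use this in (b) and (c).

(b) Given $\varepsilon>0$, slow decrease provides $\delta>0$ such that, for large $T$,
$$\tau_\delta(T)-\varepsilon\le\tau(T)\le\tau_\delta(T+\delta)+\varepsilon,\qquad\text{where }\tau_\delta=\tau*\delta^{-1}\mathbf 1_{[0,\delta]}.$$
If $\int_0^T\tau$ is bounded, this shows that $\tau(T)=O(1)$ as $T\to\infty$. Otherwise $\mathcal L\tau$ has pseudofunction behavior at $0$. By [DV2, Theorem 3.1], a slowly decreasing function with this property is $O(1)$ at infinity.

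Changing $\tau$ on a bounded interval does not affect the hypotheses, so we may assume that $\tau$ is bounded. Then $\tau_\delta(T)\to0$ by the proof of (a), and so $\limsup|\tau|\le\varepsilon$.

(c) If there is no singular point, the radius of convergence exceeds $1$. Otherwise the partial sums are bounded at some point of the circle, so $(c_n)$ is bounded. Fix a nonzero $\beta_0\in C_c^\infty(0,1)$ and put $s(t)=\sum c_n\beta_0(t-n)$. Then
$$\mathcal Ls(z)=\Phi(e^{-z})\,\mathcal L\beta_0(z),\qquad\int_0^ms(t)e^{-iyt}dt=\hat\beta_0(y)\sum_{n<m}c_ne^{-iny}\quad(m\in\mathbb N).$$
So for each real $y$, either $\mathcal Ls$ is analytic at $iy$ or $y\in E$. Hence $s*\kappa(T)\to0$ for all $\kappa\in L^1$. Since $s$ is uniformly continuous, $s(T)\to0$, and therefore $c_n\to0$. ∎

## 6. Proof of Proposition 4

Each example specifies $s$, and we take $a=s'$ and $b=-s(0)$. Fix $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1=\beta(0)$.

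**Part 1.** By dilation let $B=2\pi$. Take $p=M_-/(M_++M_-)$ and $s=(M_++M_-)Y$ on $[0,\infty)$, with $Y$ as in the proof of Lemma 8. Then $a$ takes the values $M_+$ and $-M_-$. Since $Y$ is $1$-periodic with mean zero, $q$ is analytic on $(-2\pi i,2\pi i)$. Finally,
$$\limsup_{T\to\infty}|s(T)|=\frac{M_+M_-}{2(M_++M_-)},$$
which is equality in (b). The choice $M_+=M_-$ gives equality in (a); this case is the example of [DV1].

**A construction for Parts 2, 3 and 5.** Let $\nu$ be a compactly supported probability measure, and let $\phi(t)=\int e^{iut}d\nu(u)$. Choose $T_1>1$ and $T_{n+1}\ge T_n+4(n+1)$, and put
$$s(t)=\sum_{n\ge1}\beta\Big(\frac{t-T_n}n\Big)\phi(t-T_n).$$
The summands have disjoint supports, separated by gaps whose lengths tend to infinity. So $s$ is Lipschitz, $|s|\le1$, $s(T_n)=1$, and $M\le\int|u|\,d\nu(u)$. We claim that
$$\rho(y,h)\le\int\Big(1-\frac{|u-y|}h\Big)_+d\nu(u).\tag{17}$$

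Fix $L>0$. For large $T$, the interval $[T-L,T+L]$ meets at most one of the supports. Hence there are $\theta_T\in[0,1]$ and $t_T\in\mathbb R$ such that $s(T+t)=\theta_T\phi(t_T+t)+o(1)$ as $T\to\infty$, uniformly for $|t|\le L$. Moreover,
$$\int\phi(t_T+t)e^{-iyt}F_h(t)\,dt=\int e^{iut_T}\Big(1-\frac{|u-y|}h\Big)_+d\nu(u).$$
So (17) holds up to an error of at most $2\int_{|t|>L}F_h$. Letting $L\to\infty$ proves the claim.

**Part 2.** Let $\nu$ be uniform on $[-\varepsilon,\varepsilon]$. By (17), $\omega\le(2\varepsilon)^{-1}\mathbf 1_{[-\varepsilon,\varepsilon]}$. Thus $\omega$ is finite everywhere, $\int\omega\le1$ and $M\le\varepsilon$, while $\limsup|s|=1$. Let $\varepsilon\downarrow0$.

**Part 3.** Let $\nu=\delta_0$, so that $M=0$ and $\limsup|s|=1$. We have
$$\int_0^T(|s|+|a|)\le\sum_{n:\,T_n-n<T}(2n+\|\beta'\|_1).$$
This is at most $\Psi(T)$ for all $T$, provided $T_n$ grows fast enough.

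**Part 4.** Let $(e_n)$ be the unit vectors of $c_0$, and put $s(t)=\sum_{n\ge1}\beta(t-2n)e_n$. The partial Fourier integrals of $s$ and $a$ are bounded in norm by $\|\beta\|_1$ and $\|\beta'\|_1$. So (H0) and (H1) hold for every $B$, and $M=\|\beta'\|_\infty$. But $\limsup\|s\|=1$, which exceeds $\pi M/(2B)$ for large $B$.

**Part 5.** Suppose that $N$ is $\gamma$-null. Then $N$ is thin and Lebesgue-null, and $\omega=0$ off $N$. Theorem 2 with $B\to\infty$ gives $s(T)\to0$.

Suppose that $N$ is not $\gamma$-null. Frostman's lemma [Ca, §II] provides a probability measure $\nu$ on $N$ with $\nu(I)\le C\gamma(|I|)$ for all intervals $I$. For the corresponding $s$, (17) gives $\rho(y,h)\le2C\gamma(h)$ for all $y$, and $\omega=0$ off $N$. Apply Proposition 6 on intervals disjoint from $N$. As in the proof of Corollary 3(a), it shows that $\mathcal Ls$ has pseudofunction behavior off $iN$. However, $s(T_n)=1$ for all $n$. ∎
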